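\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Open Question}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Lennard-Jones lattice energies]{On hexagonal minimizers of Lennard-Jones lattice energies with arbitrary exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ range over all lattices in the plane, of arbitrary density. For all $A,B>0$ and all $s_2>s_1>1$, we prove that
\[
\min_L\sum_{v\in L\setminus\{0\}}\Big(\frac{A}{|v|^{2s_2}}-\frac{B}{|v|^{2s_1}}\Big)
\]
is attained only by a hexagonal lattice. This settles a conjecture of B\'etermin, which is the planar case of a conjecture of B\'etermin and Petrache. More generally, every minimizing lattice is hexagonal, at every nonnegative pressure, whenever the inverse Laplace transform of the potential changes sign once, from negative to positive. This includes Morse potentials and differences of Yukawa or Gaussian potentials. The results follow from a crossing property: the theta functions of a hexagonal and a non-hexagonal lattice meet at most once, whatever their densities.
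\end{abstract}

\maketitle

\section{Introduction and main results}

Let $L\subset\R^2$ be a lattice and let $|L|$ denote its covolume. Given a potential $f$, written as a function of the squared distance, we study the problem
\begin{equation}\label{EF}
\min_L E_f(L),\qquad E_f(L):=\sum_{v\in L\setminus\{0\}}f(|v|^2).
\end{equation}
We call $L$ \emph{hexagonal} if it is similar to $\Z\oplus\omega\Z$, where $\omega=e^{i\pi/3}$.

If $|L|$ is prescribed and $f$ is completely monotone, Montgomery's theorem \cite{Mon} shows that the hexagonal lattice solves \eqref{EF}. A potential with a repulsive core and an attractive tail selects its own density, and for such a potential it is natural to leave $|L|$ free. The standard examples are the Lennard-Jones potentials
\begin{equation}\label{LJ}
f(r)=\frac{A}{r^{s_2}}-\frac{B}{r^{s_1}},\qquad A,B>0,\quad s_2>s_1>1.
\end{equation}
The classical $12$--$6$ potential has $(s_2,s_1)=(6,3)$. B\'etermin \cite{Bet2016,Bet2018} conjectured a positive answer to the following question. B\'etermin and Petrache \cite[Section 1.2]{BP} gave several equivalent forms of the conjecture, together with analogues in dimensions $3$, $4$, $8$ and $24$.

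\begin{question}[\cite{Bet2016,Bet2018,BP}]\label{Q1}
For the potential \eqref{LJ}, is the minimizer of $E_f$ among all planar lattices hexagonal for every $s_2>s_1>1$?
\end{question}

To our knowledge, the answer was known in the following cases.
\begin{itemize}
\item Small exponents, $s_2<2.62\cdots$, by B\'etermin \cite{Bet2016}.
\item Large exponents, $s_1>s_0$ with an unspecified $s_0$, by B\'etermin and Petrache \cite{BP}.
\item Finitely many pairs, among them $(6,3)$, by the computer-assisted method of \cite{Bet2023}.
\item The pair $(6,3)$, with a classification of the minimizers at every density, by Luo and Wei \cite{LWLJ}. They indicate that their method can be used for other pairs.
\end{itemize}
Optimality at prescribed high density goes back to \cite{BZ,Bet2016}. The theorems on universal optimality \cite{CKMRV,OAI}, and the recent results on theta functions in dimensions three and four \cite{LW3,LW4}, concern completely monotone potentials at fixed density. They do not apply to \eqref{LJ}.

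A single well does not force a hexagonal minimizer: for some one-well potentials the square lattice has lower energy \cite{BP}. This leads to a broader question.

\begin{question}\label{Q2}
Which structural property of an attractive-repulsive potential forces the minimizers of \eqref{EF} to be hexagonal?
\end{question}

Our first theorem answers Open Question \ref{Q1}. Put
\[
Z(s):=\sum_{(m,n)\in\Z^2\setminus\{0\}}(m^2-mn+n^2)^{-s}.
\]

\begin{theorem}\label{Th1}
Let $f$ be given by \eqref{LJ}, with any $A,B>0$ and $s_2>s_1>1$, and set
\[
\ell_*:=\Big(\frac{A\,s_2\,Z(s_2)}{B\,s_1\,Z(s_1)}\Big)^{\frac1{2(s_2-s_1)}}.
\]
Up to isometry,
\begin{itemize}
\item $\ell_*(\Z\oplus\omega\Z)$ is the unique minimizer of $E_f$ among all planar lattices;
\item for every $V\le\frac{\sqrt3}{2}\ell_*^2$, the hexagonal lattice of covolume $V$ is the unique minimizer of $E_f$ among lattices of covolume $V$.
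\end{itemize}
\end{theorem}

In terms of the Epstein zeta function $\zeta(s;L):=\sum_{v\in L\setminus\{0\}}|v|^{-2s}$, this gives a sharp scale-invariant inequality, one of the forms of the conjecture in \cite{BP}.

\begin{corollary}\label{Cor1}
For every planar lattice $L$ and all $s_2>s_1>1$,
\[
\frac{\zeta(s_2;L)^{s_1}}{\zeta(s_1;L)^{s_2}}\ge\frac{Z(s_2)^{s_1}}{Z(s_1)^{s_2}},
\]
with equality if and only if $L$ is hexagonal.
\end{corollary}

For Open Question \ref{Q2} we give the following sufficient condition.

\begin{definition}\label{Def}
A potential $f$ belongs to the class $\mathcal F$ if $f(r)=\int_0^\infty e^{-\pi tr}\,d\mu(t)$, where $\mu$ is a real Radon measure on $(0,\infty)$ with these two properties.
\begin{itemize}
\item The integral $\int_0^\infty e^{-\pi tr}\,d|\mu|(t)$ is finite for $r>0$, and is $O(r^{-1-\varepsilon})$ as $r\to\infty$ for some $\varepsilon>0$.
\item For some $t_0>0$ we have $\mu\le0$ on $(0,t_0)$ and $\mu\ge0$ on $(t_0,\infty)$, and $\mu$ is not concentrated on $\{t_0\}$.
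\end{itemize}
\end{definition}

\begin{theorem}\label{Th2}
Let $f\in\mathcal F$. For every non-hexagonal lattice $L$ there is a hexagonal lattice $\Lambda$ such that
\[
|\Lambda|<|L|\qquad\text{and}\qquad E_f(\Lambda)<E_f(L).
\]
Hence, for every pressure $P\ge0$, the infimum of $E_f(L)+P|L|$ over all lattices equals its infimum over hexagonal lattices, and every minimizer is hexagonal.
\end{theorem}

\begin{corollary}\label{Cor2}
Let $A,B>0$ and $\beta>\gamma>0$. Let $f(r)$ be one of the Morse, double Yukawa and double Gaussian potentials
\[
Ae^{-\beta\sqrt r}-Be^{-\gamma\sqrt r},\qquad
\frac{Ae^{-\beta\sqrt r}-Be^{-\gamma\sqrt r}}{\sqrt r},\qquad
Ae^{-\beta r}-Be^{-\gamma r},
\]
and put $I:=\int_{\R^2}f(|\xi|^2)\,d\xi$.
\begin{itemize}
\item If $I>0$, then $E_f$ attains its minimum among all planar lattices, and every minimizer is hexagonal.
\item If $I<0$, then $E_f$ is unbounded below.
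\end{itemize}
\end{corollary}

\begin{remark}
For the usual Morse potential $e^{-2\gamma(\sqrt r-r_0)}-2e^{-\gamma(\sqrt r-r_0)}$, the condition $I>0$ reads $\gamma r_0>\log8$. For this potential, hexagonal optimality in an interval of prescribed densities was proved in \cite{Bet2019}.
\end{remark}

All of these results come from one property of the theta function. Define
\[
\theta(\alpha;L):=\sum_{v\in L}e^{-\pi\alpha|v|^2},\qquad
M(\alpha;L):=-\alpha\,\partial_\alpha\theta(\alpha;L)=\sum_{v\in L}\pi\alpha|v|^2e^{-\pi\alpha|v|^2}.
\]

\begin{theorem}\label{Th3}
Let $L$ be a non-hexagonal lattice and let $t_0>0$. Let $\Lambda$ be a hexagonal lattice, scaled so that $\theta(t_0;\Lambda)=\theta(t_0;L)$. Then $|\Lambda|<|L|$, and
\[
\theta(t;L)<\theta(t;\Lambda)\quad\text{for }0<t<t_0,\qquad
\theta(t;L)>\theta(t;\Lambda)\quad\text{for }t>t_0.
\]
\end{theorem}

\begin{remark}
The strategy is taken from Luo and Wei \cite{LW}. They prove an extremal property of the $\alpha$-derivative of the theta function, and then integrate in $\alpha$ to reach non-monotone potentials. They compare lattices of equal covolume. We compare lattices of equal theta value, which is what an attractive tail requires. Their theorem is also used directly, for dense lattices. The use of signed Laplace transforms for \eqref{EF} is due to B\'etermin \cite{Bet2016}. Passing from a single crossing to an integral inequality is a classical device, see \cite{Kar}.
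\end{remark}

\begin{remark}
Our competitors are planar lattices. We prove nothing about non-lattice configurations, for which see \cite{Theil}, or about the conjecture of \cite{BP} in dimensions $3$, $4$, $8$ and $24$. The three-dimensional Lennard-Jones lattice energy is studied in \cite{LW3LJ}.
\end{remark}

Section 2 collects the known results and identities that we need. In Section 3 we determine the sign of $\partial_\alpha(\sqrt\alpha\,\theta)$. Section 4 shows that hexagonal lattices maximize $M$ on each level set of $\theta$ (Theorem \ref{Th41}). Section 5 deduces the results stated above. No computer assistance is needed.

\section{Preliminaries}

Every planar lattice of covolume $V$ is isometric to $\sqrt V L_z$, where $L_z:=y^{-1/2}(\Z\oplus z\Z)$ and $z=x+iy$ lies in
\[
\mathcal D:=\{z:\ y>0,\ |z|\ge1,\ 0\le x\le\tfrac12\}.
\]
On $\mathcal D$ we have $y\ge\frac{\sqrt3}2$, and $L_z$ is hexagonal exactly when $z=\omega$. We write $\theta(\alpha;z)$ and $M(\alpha;z)$ for $\theta(\alpha;L_z)$ and $M(\alpha;L_z)$. Thus
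\[
\theta(1;\sqrt VL_z)=\theta(V;z),\qquad M(1;\sqrt VL_z)=M(V;z).
\]
The lattice $L_z$ is isometric to its dual. Poisson summation and one differentiation in $\alpha$ therefore give
\begin{equation}\label{Poisson}
\theta(\tfrac1\alpha;z)=\alpha\,\theta(\alpha;z),\qquad
\theta(\tfrac1\alpha;z)-M(\tfrac1\alpha;z)=\alpha\,M(\alpha;z).
\end{equation}

We quote two results.

\begin{lemma}[Montgomery {\cite[Theorem 1]{Mon}}]\label{LemMon}
For $\alpha>0$ and $z\in\mathcal D\setminus\{\omega\}$, we have $\theta(\alpha;z)>\theta(\alpha;\omega)$.
\end{lemma}

\begin{lemma}[Luo--Wei {\cite[Corollary 1.1]{LW}}]\label{LemLW}
For $\alpha\ge1$ and $z\in\mathcal D$, we have $M(\alpha;z)\ge M(\alpha;\omega)$.
\end{lemma}

Next we recall a standard expansion. Poisson summation in $m$, applied to $\theta(\alpha;z)=\sum_{m,n}e^{-\pi\alpha(yn^2+(m+nx)^2/y)}$, gives
\begin{equation}\label{Expand}
\sqrt\alpha\,\theta(\alpha;z)=\sqrt y\;G\Big(\frac{\pi y}\alpha,\pi y\alpha\Big),\qquad
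G(p,q):=\sum_{m,n\in\Z}e^{-pm^2-qn^2}\cos(2\pi mnx).
\end{equation}
Note that $G(p,q)=G(q,p)$.

\begin{lemma}\label{LemRho}
For $n\in\Z$ and $p>0$ let
\[
\rho_n(p):=\frac{\sum_{m\in\Z}e^{-pm^2}\cos(2\pi mnx)}{\sum_{m\in\Z}e^{-pm^2}}.
\]
Then $\rho_0=1$ and $0<\rho_n\le1$, and $\rho_n$ is nondecreasing in $p$.
\end{lemma}

\begin{proof}
By Jacobi's triple product,
\[
\rho_n(p)=\prod_{j\ge1}\Big(1-\frac{\sin^2(\pi nx)}{\cosh^2((j-\frac12)p)}\Big).\qedhere
\]
\end{proof}

The last lemma describes the shells of the hexagonal lattice. For $(m,n)\in\Z^2$ put
\[
N(m,n):=m^2-mn+n^2,\qquad c(m,n):=\big(m(m-n),\ n(n-m),\ mn\big)\in\R^3.
\]
Let $\nu(N)$ be the number of solutions of $N(m,n)=N$.

\begin{lemma}\label{LemShell}
We have $\nu(1)=\nu(3)=\nu(4)=6$, $\nu(2)=\nu(5)=\nu(6)=0$, and $\nu(N)\le2N$ for $N\ge7$. For $d\in\R^3$ we have $|c(m,n)\cdot d|\le N(m,n)|d|$, and
\[
\sum_{N(m,n)=N}c\cdot d=\frac{\nu(N)N}{3}(d_1+d_2+d_3),\qquad
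\sum_{N(m,n)=N}(c\cdot d)^2=\frac{\nu(N)N^2}{3}|d|^2.
\]
\end{lemma}

\begin{proof}
The identity $4N=(2m-n)^2+3n^2$ gives the first six values. It also gives $\nu(N)\le4\lfloor2\sqrt{N/3}\rfloor+2$, which is at most $2N$ for $N\ge7$.

Direct expansion shows that $c_1+c_2+c_3=N$ and $c_1c_2+c_2c_3+c_3c_1=0$. Hence the three cyclic shifts of $c$ are pairwise orthogonal, have length $N$, and sum to $(N,N,N)$. The map $(m,n)\mapsto(-n,m-n)$ has order three, fixes only the origin, preserves $N$, and shifts $c$ cyclically. Summing over its orbits gives both identities.
\end{proof}

\section{The monotonicity in the scale}

The identity $M(1;z)=\frac12\theta(1;z)$, which follows from \eqref{Poisson}, is Lemma 3.5 of \cite{LW}. We need the sign of $M-\frac12\theta$ on both sides of $\alpha=1$.

\begin{theorem}\label{Th31}
Let $z\in\mathcal D$. Then
\[
M(\alpha;z)<\tfrac12\theta(\alpha;z)\quad\text{for }\alpha>1,\qquad
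M(\alpha;z)\ge\tfrac12\theta(\alpha;z)\quad\text{for }0<\alpha\le1.
\]
\end{theorem}

The proof rests on Lemmas \ref{Lem31} and \ref{Lem32}. Define
\[
T(p,q):=-q\,\partial_q\log G(p,q)=\frac{\sum_{n\in\Z}qn^2e^{-qn^2}\rho_n(p)}{\sum_{n\in\Z}e^{-qn^2}\rho_n(p)},\qquad
S(q):=\sum_{n\in\Z}qn^2e^{-qn^2}.
\]
By Lemma \ref{LemRho}, $0<T(p,q)\le S(q)$. The function $S$ decreases on $[1,\infty)$, and
\begin{equation}\label{Sval}
S(2)<0.55,\qquad S(3.7)<0.19.
\end{equation}

\begin{lemma}\label{Lem31}
If $2\le p<q$, then $T(p,q)<T(q,p)$.
\end{lemma}

\begin{proof}
Let $T=T(p,q)$, so that
\[
\sum_{n\in\Z}(qn^2-T)e^{-qn^2}\rho_n(p)=0.
\]
For $n\ne0$ we have $qn^2-T>0$, by \eqref{Sval}. By Lemma \ref{LemRho}, replacing each $\rho_n(p)$ by $\rho_n(q)$ makes the sum nonnegative. Hence $T(p,q)\le T(q,q)$.

Now let $s\ge2$, and let $\langle\cdot\rangle$ denote the average with weights $e^{-sn^2}\rho_n(q)$. Put $\tau=T(q,s)=\langle sn^2\rangle$. Since $n^4\ge n^2$ and $0<\tau<1$,
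\[
s\,\partial_sT(q,s)=\tau+\tau^2-\langle s^2n^4\rangle\le\tau(1+\tau-s)<0.
\]
Therefore $T(q,q)<T(q,p)$.
\end{proof}

\begin{lemma}\label{Lem32}
If $0<p<2$ and $q>3.7$, then $T(p,q)<T(q,p)$.
\end{lemma}

\begin{proof}
By \eqref{Sval}, $T(p,q)<0.19$. Since $2\sum_{m\ge1}e^{-qm^2}<0.05$, we have $\rho_n(q)>0.95/1.05>0.9$ for all $n$. Thus
\[
T(q,p)\ge0.9\,a(p),\qquad a(p):=\frac{S(p)}{\sum_{n\in\Z}e^{-pn^2}}.
\]
The logarithmic derivative of Jacobi's identity $\sum_ne^{-pn^2}=\sqrt{\pi/p}\,\sum_ne^{-\pi^2n^2/p}$ gives $a(p)=\frac12-a(\pi^2/p)$. As $\pi^2/p>3.7$, we get $a(p)>\frac12-0.19=0.31$. So $T(q,p)>0.27$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th31}]
Let $\alpha>1$, and put $p=\pi y/\alpha$ and $q=\pi y\alpha$. Then $p<q$ and $pq\ge\frac{3\pi^2}4>7.4$. By \eqref{Expand} and the symmetry of $G$,
\[
\frac12-\frac{M(\alpha;z)}{\theta(\alpha;z)}=\alpha\,\partial_\alpha\log\big(\sqrt\alpha\,\theta(\alpha;z)\big)=T(q,p)-T(p,q).
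\]
This is positive, by Lemma \ref{Lem31} if $p\ge2$ and by Lemma \ref{Lem32} if $p<2$. By \eqref{Poisson}, the left side changes sign under $\alpha\mapsto1/\alpha$. This gives the assertion for $\alpha\le1$.
\end{proof}

\section{Analysis on the level sets of the theta function}

This section is devoted to the following theorem.

\begin{theorem}\label{Th41}
Let $L$ be non-hexagonal and $\Lambda$ hexagonal, with $\theta(1;L)=\theta(1;\Lambda)$. Then
\[
|\Lambda|<|L|\qquad\text{and}\qquad M(1;L)<M(1;\Lambda).
\]
\end{theorem}

We may write $L=\sqrt VL_z$ and $\Lambda=\sqrt WL_\omega$, with $z\in\mathcal D\setminus\{\omega\}$. By Lemma \ref{LemMon},
\[
\theta(W;\omega)=\theta(V;z)>\theta(V;\omega).
\]
Since $\theta$ decreases in its first argument, $W<V$. This is the first assertion. For the second, we split the pairs $(W,V)$ into three regions:
\[
\mathcal R_a:\ W<V\le1,\qquad \mathcal R_b:\ W\le1<V,\qquad \mathcal R_c:\ 1<W<V.
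\]
In $\mathcal R_a$ we pass to the dual lattices. In $\mathcal R_b$ we apply Theorem \ref{Th31}. In $\mathcal R_c$ the six vectors of the first shell control the sums.

\subsection{Region $\mathcal R_a$: estimate by duality}

Put $\alpha=1/V$ and $\beta=1/W$, so that $\beta>\alpha\ge1$. We have
\[
t\,M(t;\omega)=\sum_{v\in L_\omega\setminus\{0\}}\frac{(\pi t|v|^2)^2e^{-\pi t|v|^2}}{\pi|v|^2}.
\]
Each term is strictly decreasing for $t\ge1$, because $\pi|v|^2\ge2\pi/\sqrt3>2$. By \eqref{Poisson} and Lemma \ref{LemLW},
\[
\theta(1;L)-M(1;L)=\alpha M(\alpha;z)\ge\alpha M(\alpha;\omega)>\beta M(\beta;\omega)=\theta(1;\Lambda)-M(1;\Lambda).
\]
The theta values are equal, so $M(1;L)<M(1;\Lambda)$.

\subsection{Region $\mathcal R_b$: estimate by the monotonicity in the scale}

By Theorem \ref{Th31},
\[
M(1;L)=M(V;z)<\tfrac12\theta(V;z)=\tfrac12\theta(W;\omega)\le M(W;\omega)=M(1;\Lambda).
\]

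\subsection{Region $\mathcal R_c$: estimate by the first shell}

Put $u:=2\pi W/\sqrt3$, so that $u>3.6$. The values of $\pi|v|^2$ on $\Lambda$ are the numbers $uN(m,n)$.

Choose a reduced basis $v_1,v_2$ of $L$, with $|v_1|\le|v_2|$ and $0\le-2\,v_1\cdot v_2\le|v_1|^2$. Set $v_3=-v_1-v_2$ and $X_i=\pi|v_i|^2$. Then
\begin{equation}\label{Red}
X_1\le X_2\le X_3\le X_1+X_2.
\end{equation}
Let $d_i:=X_i-u$ and $d=(d_1,d_2,d_3)$. Since $L$ is not hexagonal, $d\ne0$. We have
\begin{equation}\label{Xmn}
X(m,n):=\pi|mv_1+nv_2|^2=uN(m,n)+c(m,n)\cdot d.
\end{equation}
On the shell $N=1$, the quantity $c\cdot d$ takes each of the values $d_1,d_2,d_3$ twice.

We use the functions
\[
g(h):=(1+h)e^{-h},\qquad k(h):=1-g(h)=h^2\int_0^1se^{-sh}\,ds\ge0.
\]
The function $g$ is positive and decreasing on $[0,\infty)$, and $k(h)/h^2$ is decreasing on $\R$. Hence, with $\kappa:=k(1.3)=0.3731\cdots$,
\begin{equation}\label{kbound}
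k(h)\ge\frac{\kappa h^2}{1.3^2}\quad\text{for }h\le1.3,\qquad k(h)\ge\kappa\quad\text{for }h\ge1.3.
\end{equation}
The next two lemmas complete the proof of Theorem \ref{Th41}. In both proofs, sums over $(m,n)$ omit the origin.

\begin{lemma}[Lattices near $\Lambda$]\label{Lem41}
If $|d|\le1.3$, then $M(1;L)<M(1;\Lambda)$.
\end{lemma}

\begin{proof}
Define $b$ and $\varphi$ by
\[
b+1:=\frac{\sum_{m,n}(uN)^2e^{-uN}}{\sum_{m,n}uNe^{-uN}},\qquad\varphi(X):=(X-b)e^{-X}.
\]
Then $b\ge u-1$ and $\sum_{m,n}N\varphi'(uN)=0$. Write $h=c(m,n)\cdot d$. By Lemma \ref{LemShell}, $\sum_{m,n}\varphi'(uN)h=0$. Since $\theta(1;L)=\theta(1;\Lambda)$, it follows from \eqref{Xmn} that
\[
M(1;L)-M(1;\Lambda)=\sum_{m,n}R(m,n),
\]
where
\begin{align*}
R(m,n)&:=\varphi(uN+h)-\varphi(uN)-\varphi'(uN)h\\
&\phantom{:}=e^{-uN}\big[(uN-b)(e^{-h}-1+h)+h(e^{-h}-1)\big].
\end{align*}
Here $e^{-h}-1+h\ge0$, $h(e^{-h}-1)\le0$ and $uN-b\le(N-1)u+1$.

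For $N=1$ we get $R\le-e^{-u}k(h)$. By \eqref{kbound},
\begin{equation}\label{First}
\sum_{N(m,n)=1}R(m,n)\le-\frac{2e^{-u}|d|^2}{1.3^2}\,\kappa.
\end{equation}

For $N\ge3$ we get $R\le e^{-u}g\big((N-1)u\big)(e^{-h}-1+h)$. Lemma \ref{LemShell} gives $|h|\le1.3N$, so
\[
e^{-h}-1+h=h^2\int_0^1(1-s)e^{-sh}\,ds\le h^2\,\frac{e^{1.3N}-1-1.3N}{(1.3N)^2}.
\]
We sum over each shell by Lemma \ref{LemShell} and use $u>3.6$. This yields
\begin{equation}\label{Rest}
\sum_{N(m,n)\ge3}R(m,n)\le\frac{2e^{-u}|d|^2}{1.3^2}\sum_{N\ge3}\sigma_N,
\end{equation}
where
\[
\sigma_N:=\frac{\nu(N)}6\,g\big(3.6(N-1)\big)\big(e^{1.3N}-1-1.3N\big).
\]
Numerically,
\begin{gather*}
\sigma_3=8.2\,e^{-7.2}(e^{3.9}-4.9)<0.273,\qquad
\sigma_4=11.8\,e^{-10.8}(e^{5.2}-6.2)<0.043,\\
\sum_{N\ge7}\sigma_N\le\sum_{N\ge7}1.2\,N^2e^{3.6-2.3N}<0.001.
\end{gather*}
Hence $\sum_{N\ge3}\sigma_N<0.317<\kappa$. Adding \eqref{First} and \eqref{Rest} proves the lemma, because $d\neq0$.
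\end{proof}

\begin{lemma}[Lattices far from $\Lambda$]\label{Lem42}
If $|d|>1.3$, then $M(1;L)<M(1;\Lambda)$.
\end{lemma}

\begin{proof}
For a lattice $K$ set
\[
H(K):=\frac12\sum_{v\in K\setminus\{0\}}g(\pi|v|^2-u)=\frac{e^u}2\Big(M(1;K)-(u-1)\big(\theta(1;K)-1\big)\Big).
\]
It suffices to show that $H(L)<H(\Lambda)$. All terms of $H(\Lambda)$ are positive, and the first shell contributes $3$. So $H(\Lambda)>3$, and we shall prove that $H(L)<3$.

The vectors $\pm v_1,\pm v_2,\pm v_3$ contribute $3-\sum_ik(d_i)$ to $H(L)$. Either some $d_i$ is at least $1.3$, or the first bound in \eqref{kbound} applies to all three. In both cases $\sum_ik(d_i)\ge\kappa$, so this contribution is at most $3-\kappa$.

To bound the other terms, put $w_i=e^{-d_i}$. Since $\theta(1;L)=\theta(1;\Lambda)$,
\[
w_1+w_2+w_3\le\frac{e^u}2\big(\theta(1;\Lambda)-1\big)\le3+\frac12\sum_{N\ge3}\nu(N)e^{-3.6(N-1)}<3.003.
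\]
By the arithmetic-geometric mean inequality,
\[
w_1<3.003<e^{1.1},\qquad w_1w_2<1.5015^2<e^{0.82},\qquad w_1^2w_3<4\cdot1.001^3<e^{1.4}.
\]
In other words,
\begin{equation}\label{Low}
X_1>u-1.1,\qquad X_1+X_2>2u-0.82,\qquad 2X_1+X_3>3u-1.4.
\end{equation}
We now go through the shells, using \eqref{Red}, \eqref{Low} and $u>3.6$.

\begin{itemize}
\item $N=3$. The pair $\pm(v_1-v_2)$ has $X=2X_1+2X_2-X_3\ge X_1+X_2$, so $X-u>2.78$. The other two pairs have $X=2X_1+2X_3-X_2$ and $X=2X_2+2X_3-X_1$. Both values are at least $2X_1+X_3$, so $X-u>5.8$. This shell contributes at most
\[
g(2.78)+2g(5.8)<0.235+0.042.
\]
\item $N=4$. The pairs $\pm2v_i$ have $X\ge4X_1$, so $X-u>6.4$. This shell contributes at most $3g(6.4)<0.039$.
\item $N\ge7$. We have $X(m,n)=m^2X_1+n^2X_2-mn\,\eta$, where $\eta=X_1+X_2-X_3$ lies in $[0,X_1]$. If $mn\ge0$, then $X\ge NX_1$. If $mn<0$, then $X\ge(m^2+n^2)X_1\ge\frac23NX_1$. In both cases
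\[
X-u>\tfrac23N(u-1.1)-u\ge\tfrac53N-3.6.
\]
Each shell contains at most $N$ pairs, so these shells contribute at most
\[
\sum_{N\ge7}N\,g\big(\tfrac53N-3.6\big)<0.03.
\]
Indeed, the first term is below $0.02$, and the ratio of consecutive terms is below $\frac13$.
\end{itemize}
Altogether, $H(L)<3-\kappa+0.346<3$.
\end{proof}

\section{Proof of Theorems \ref{Th1}--\ref{Th3}}

\noindent{\bf Proof of Theorem \ref{Th3}.}
As the covolume of a hexagonal lattice increases from $0$ to $\infty$, its theta value at $t_0$ decreases continuously from $\infty$ to $1$. So $\Lambda$ exists, and it is unique up to isometry.

Put $D(t):=\theta(t;L)-\theta(t;\Lambda)$. Let $t$ be any zero of $D$. Theorem \ref{Th41}, applied to $\sqrt tL$ and $\sqrt t\Lambda$, gives $|\Lambda|<|L|$ and
\[
tD'(t)=M(t;\Lambda)-M(t;L)>0.
\]
A $C^1$ function on an interval whose derivative is positive at each of its zeros has at most one zero. Hence $t_0$ is the only zero of $D$, and $D$ passes there from negative to positive values.\qed

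\medskip
\noindent{\bf Proof of Theorem \ref{Th2}.}
Take $t_0$ from Definition \ref{Def}, and take $\Lambda$ from Theorem \ref{Th3}. Then $|\Lambda|<|L|$. The first condition of Definition \ref{Def} justifies Fubini's theorem, so
\[
E_f(L)-E_f(\Lambda)=\int_0^\infty\big(\theta(t;L)-\theta(t;\Lambda)\big)\,d\mu(t)=\int_0^\infty\big|\theta(t;L)-\theta(t;\Lambda)\big|\,d|\mu|(t).
\]
The last integral is positive, because its integrand vanishes only at $t_0$. The assertions on $E_f(L)+P|L|$ follow.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{Th1}.}
The potential \eqref{LJ} corresponds to
\[
d\mu(t)=\Big(\frac{A\pi^{s_2}}{\Gamma(s_2)}t^{s_2-1}-\frac{B\pi^{s_1}}{\Gamma(s_1)}t^{s_1-1}\Big)dt.
\]
This density changes sign once, from negative to positive, so $f\in\mathcal F$. The hexagonal lattice $\ell(\Z\oplus\omega\Z)$ has covolume $\frac{\sqrt3}2\ell^2$ and energy
\[
e(\ell)=AZ(s_2)\ell^{-2s_2}-BZ(s_1)\ell^{-2s_1}.
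\]
The function $e$ is strictly decreasing on $(0,\ell_*]$ and strictly increasing on $[\ell_*,\infty)$.

Let $L$ be non-hexagonal, with $|L|=\frac{\sqrt3}2\ell^2$. By Theorem \ref{Th2}, there is $\ell'<\ell$ with $E_f(L)>e(\ell')$. Since $e(\ell')\ge e(\ell_*)$, the first assertion follows. If $\ell\le\ell_*$, then $e(\ell')>e(\ell)$, which gives the second.\qed

\medskip
\noindent{\bf Proof of Corollary \ref{Cor1}.}
For the potential \eqref{LJ} and any lattice $L$, minimizing over dilations gives
\[
\min_{\lambda>0}E_f(\lambda L)=-C\Big(\frac{\zeta(s_1;L)^{s_2}}{\zeta(s_2;L)^{s_1}}\Big)^{\frac1{s_2-s_1}},
\]
where $C>0$ depends only on $A,B,s_1,s_2$. Now apply Theorem \ref{Th1}.\qed

\medskip
\noindent{\bf Proof of Corollary \ref{Cor2}.}
We use the classical formulas
\[
e^{-\beta\sqrt r}=\frac{\beta}{2\pi}\int_0^\infty e^{-\pi tr}\,t^{-\frac32}e^{-\frac{\beta^2}{4\pi t}}\,dt,\qquad
\frac{e^{-\beta\sqrt r}}{\sqrt r}=\int_0^\infty e^{-\pi tr}\,t^{-\frac12}e^{-\frac{\beta^2}{4\pi t}}\,dt.
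\]
For the third potential, $\mu$ consists of a negative atom at $\gamma/\pi$ and a positive atom at $\beta/\pi$. In all three cases $\int t^{-1}d|\mu|<\infty$ and $I=\int t^{-1}d\mu$.

Let $\mathcal E(V):=E_f(\sqrt VL_\omega)$. By \eqref{Poisson}, the function $\alpha(\theta(\alpha;\omega)-1)$ is bounded on $(0,\infty)$ and tends to $1$ as $\alpha\to0$. Dominated convergence gives
\[
V\mathcal E(V)=\int_0^\infty Vt\big(\theta(Vt;\omega)-1\big)\frac{d\mu(t)}t\longrightarrow I\qquad\text{as }V\to0.
\]

Case 1: $I<0$. Then $\mathcal E(V)\to-\infty$ as $V\to0$.

Case 2: $I>0$. Then $\mathcal E(V)\to+\infty$ as $V\to0$. Since $f(r)<0$ for large $r$, we have $\mathcal E(V)<0$ for large $V$. Also $\mathcal E$ is continuous and tends to $0$ as $V\to\infty$. So $\mathcal E$ attains its minimum.

By Theorem \ref{Th2}, it remains to check that $f\in\mathcal F$. This is clear for the third potential. For the first two, the ratio of the repulsive density to the attractive density is a positive multiple of $e^{-(\beta^2-\gamma^2)/(4\pi t)}$. This ratio increases from $0$, and it must exceed $1$ somewhere because $I>0$. So $\mu$ changes sign exactly once, from negative to positive.\qed

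\begin{thebibliography}{99}

\bibitem{Bet2016} L. B\'etermin, Two-dimensional theta functions and crystallization among Bravais lattices, \emph{SIAM J. Math. Anal.} 48 (2016), 3236--3269.

\bibitem{Bet2018} L. B\'etermin, Local variational study of 2d lattice energies and application to Lennard-Jones type interactions, \emph{Nonlinearity} 31 (2018), 3973--4005.

\bibitem{Bet2019} L. B\'etermin, Minimizing lattice structures for Morse potential energy in two and three dimensions, \emph{J. Math. Phys.} 60 (2019), 102901.

\bibitem{Bet2023} L. B\'etermin, Optimality of the triangular lattice for Lennard-Jones type lattice energies: a computer-assisted method, arXiv:2104.09795.

\bibitem{BP} L. B\'etermin and M. Petrache, Optimal and non-optimal lattices for non-completely monotone interaction potentials, \emph{Anal. Math. Phys.} 9 (2019); arXiv:1806.02233.

\bibitem{BZ} L. B\'etermin and P. Zhang, Minimization of energy per particle among Bravais lattices in $\R^2$: Lennard-Jones and Thomas-Fermi cases, \emph{Commun. Contemp. Math.} 17 (2015); arXiv:1402.2751.

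\bibitem{CKMRV} H. Cohn, A. Kumar, S. D. Miller, D. Radchenko and M. Viazovska, Universal optimality of the $E_8$ and Leech lattices and interpolation formulas, \emph{Ann. of Math.} 196 (2022), 983--1082.

\bibitem{Kar} S. Karlin, \emph{Total Positivity}, Vol. I, Stanford University Press, 1968.

\bibitem{LW} S. Luo and J. Wei, On lattice hexagonal crystallization for non-monotone potentials, arXiv:2302.05042.

\bibitem{LWLJ} S. Luo and J. Wei, On minima of difference of Epstein zeta functions and exact solutions to Lennard-Jones lattice energy, arXiv:2212.10727.

\bibitem{LW3} S. Luo and J. Wei, On Sarnak--Str\"ombergsson conjecture, arXiv:2609.17356.

\bibitem{LW4} S. Luo and J. Wei, On minima of theta and Epstein zeta functions in dimension four, arXiv:2609.37615.

\bibitem{LW3LJ} S. Luo and J. Wei, On minima of 3D Lennard-Jones lattice energy and FCC-tetragonal-simple hexagonal phase transitions, arXiv:2611.19696.

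\bibitem{Mon} H. L. Montgomery, Minimal theta functions, \emph{Glasgow Math. J.} 30 (1988), 75--85.

\bibitem{OAI} OpenAI, Universal optimality of the triangular lattice, preprint, September 2026.

\bibitem{Theil} F. Theil, A proof of crystallization in two dimensions, \emph{Comm. Math. Phys.} 262 (2006), 209--236.

\end{thebibliography}

\end{document}
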